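\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\let\pa\partial \let\na\nabla \let\les\lesssim
\let\al\alpha \let\g\gamma \let\lam\lambda \let\e\varepsilon

\title[Blowup of the perturbed Landau equation]{Self-similar blowup of the perturbed homogeneous Landau equation for all $\alpha>1$ and all soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\pa_t f=a_{ij}(f)\pa_{ij}f+\al c(f)f$, which is the homogeneous Landau equation when $\al=1$. J.~Chen proved nearly self-similar blowup for $\g\in[-3,-2)$ and $\al>1$ close to $1$. We remove the smallness of $\al-1$ and cover all soft potentials. For every $\al>1$ and $\g\in[-3,0)$, we construct an exact self-similar profile, and we show that it describes the blowup of solutions with nonnegative $C_c^\infty$ data, radial or not. In the same range, every nonzero, nonnegative, radially nonincreasing Schwartz datum blows up in finite time.
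\end{abstract}

\maketitle

\section{Introduction}

The homogeneous Landau equation balances a nonlocal diffusion against a quadratic reaction with the same scaling. It reads
\begin{equation}\label{landau}
\begin{gathered}
\pa_tf=Q(f,f)=A(f):\na^2f+c(f)f,\qquad A(f)=(a_{ij}(f))=a*f,\\
a(z)=\frac{|z|^{\g+2}}{8\pi}\Big(\Id-\frac{z\otimes z}{|z|^2}\Big),\qquad c(f)=-\pa_{ij}a_{ij}(f),
\end{gathered}
\end{equation}
where $f(t,v)\ge0$ and $v\in\R^3$. We take $\g\in[-3,0)$. Then $c(f)=f$ in the Coulomb case $\g=-3$, and $c(f)=\frac{\g+3}{4\pi}|\cdot|^\g*f$ otherwise. Guillen and Silvestre \cite{GS} proved that solutions of \eqref{landau} with smooth data and Gaussian tails never blow up.

To test how delicate the balance is, Chen \cite{Chen} strengthened the reaction:
\begin{equation}\label{eq}
\pa_tf=A(f):\na^2f+\al c(f)f=Q(f,f)+\e\,c(f)f,\qquad \e=\al-1>0.
\end{equation}
For $\g\in[-3,-2)$ and $1<\al<1+\delta_\g$, with $\delta_\g$ small, he constructed smooth solutions that blow up while staying close to a Maxwellian after rescaling. The smallness of $\al-1$ is essential to that argument. Moreover, \eqref{eq} has no comparison principle, so blowup for one value of $\al$ does not imply blowup for larger values.

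Our first theorem covers the whole range. Solutions are those given by Proposition \ref{lwp}, and $\jv=(1+|v|^2)^{1/2}$.

\begin{thm}\label{main}
Let $\g\in[-3,0)$ and $\al>1$. There are $\beta\in(0,\frac12)$ and a smooth, positive, radially nonincreasing function $F$ with the following properties, where
\[
\lam=1+(\g+3)\beta,\qquad k=\lam/\beta>\g+5 .
\]
\begin{enumerate}
\item[(i)] The function $(1-t)^{-\lam}F\big(v/(1-t)^\beta\big)$ solves \eqref{eq} for $t<1$. Moreover, $F\asymp\jv^{-k}$ and $|\pa^\mu F|\les_\mu\jv^{-k-|\mu|}$ for all $\mu$.
\item[(ii)] For each $m\in(\g+5,k)$ there are $\sigma>0$ and nonnegative data $f_0\in C_c^\infty$ whose solution exists on $[0,1)$ and satisfies
\begin{equation}\label{conv}
\sup_{y\in\R^3}\ \langle y\rangle^m\big|(1-t)^\lam f(t,(1-t)^\beta y)-F(y)\big|\les(1-t)^\sigma .
\end{equation}
The data can be radial, or non-radial and even in each $v_i$. In both cases one may instead take smooth data with $0<f_0\les e^{-|v|^2}$.
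\end{enumerate}
For the solutions in (ii), $\|f(t)\|_{L^\infty}$, $\tr A(f)(t,0)$ and all moments $\int f|v|^j\,dv$ with $0\le j\le k-3$ tend to infinity as $t\to1$.
\end{thm}

By \cite{GS}, the condition $\al>1$ cannot be weakened to $\al\geq1$. The data in (ii) come from a finite codimension stability statement, Theorem \ref{stab}. Our second theorem shows that blowup itself requires neither tuning nor largeness of the data.

\begin{thm}\label{all}
Let $\g\in[-3,0)$ and $\al>1$. Let $f_0\ge0$ be a nonzero radial Schwartz function with mass $M_0=\int f_0$ and energy $E_0=\int f_0|v|^2$. Let $T$ be the lifespan of its solution.
\begin{enumerate}
\item[(i)] If $f_0$ is radially nonincreasing, then
\[
T\le \frac{C_\g}{(\al-1)M_0}\Big(\frac{E_0}{M_0}\Big)^{|\g|/2}.
\]
\item[(ii)] If $\g=-3$ and, for some $\rho>0$, $f_0$ is positive for $|v|\le\rho$ and nonincreasing for $|v|\ge\rho$, then $T<\infty$.
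\end{enumerate}
In both cases $\limsup_{t\to T}\|f(t)\|_{L^\infty}=\infty$.
\end{thm}

\subsection{Related works and remaining questions}

The closest result is \cite{Chen}. We know of no earlier blowup theorem for \eqref{eq} with $\al$ away from $1$, or with $\g\in[-2,0)$. An isotropic model with the same parameter $\al$ was introduced by Krieger and Strain \cite{KS}. Gualdani and Guillen \cite{GG} studied radially decreasing solutions of that model and of the Landau--Coulomb equation, and showed that monotonicity is propagated. Some self-similar singularities of the Landau equation with integrable profiles were excluded in \cite{BGS}. For the inhomogeneous Landau equation with $\g\in(\sqrt3,2]$, singularities were constructed in \cite{BCG} from imploding Euler flows, by a mechanism different from the present one.

We do not prove that every nonzero, nonnegative Schwartz datum blows up, although we expect this to be true. We also do not determine $k$ or the number of unstable modes of $F$. In its perturbative range, \cite{Chen} gives stability under all small even perturbations with fixed mass and energy, and blowup of both mass and energy. Theorem \ref{main} gives blowup of the mass when $k\ge3$, which always holds for $\g\ge-2$, and of the energy when $k\ge5$.

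\subsection{Ideas of the proof}

The operator $Q$ conserves mass and energy. If $f$ is radially nonincreasing, so is $c(f)$, and by Chebyshev's inequality the extra reaction lowers the ratio of energy to mass. For the Maxwellian, this is the sign computed in \cite[Lemma 2.1]{Chen}. Since it holds for all monotone functions, it can replace closeness to equilibrium. It leads quickly to Theorem \ref{all}.

For Theorem \ref{main}, we first solve the profile equation in a ball. The profile is a principal eigenfunction of its own linear operator, $\lam$ is the eigenvalue, and $\beta$ is adjusted to fix the length scale. When the radius tends to infinity, a localized mass identity keeps $\lam$ away from zero, and Chebyshev's inequality keeps $\beta$ away from zero. Schauder's theorem in a class of monotone functions was used in \cite{HQWW} to find profiles of the generalized Constantin--Lax--Majda model over a full parameter range. The map and the estimates here are different.

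To pass to compactly supported data, we work with weights weaker than the decay of $F$, for which the scaling terms are damping, as in \cite{Chen}. The linearized operator is then dissipative up to a compact term. Its finitely many unstable modes are handled by the topological argument familiar from \cite{MRRS}; see also \cite{BCG}.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{s2} contains the rescaled equation and the basic estimates. The profile is constructed in Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat its linear and nonlinear stability and complete the proof of Theorem \ref{main}. Theorem \ref{all} is proved in Section \ref{s6}, which is independent of Sections \ref{s3}--\ref{s5}. The local theory is in the Appendix.

\section{The dynamic rescaling formulation and weighted estimates}\label{s2}

\subsection{Dynamic rescaling formulation}

If $\lam=1+(\g+3)\beta$, the substitution
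\begin{equation}\label{resc}
f(t,v)=(1-t)^{-\lam}g\big(\tau,v/(1-t)^\beta\big),\qquad\tau=-\log(1-t),
\end{equation}
turns \eqref{eq} into
\begin{equation}\label{dyn}
\pa_\tau g=A(g):\na^2g+\al c(g)g-\beta v\cdot\na g-\lam g .
\end{equation}
We consider \eqref{dyn} for all $\beta\geq0$ and $\lam\in\R$, so that it includes \eqref{eq}. A profile is a steady state:
\begin{equation}\label{prof}
A(F):\na^2F+\al c(F)F-\beta v\cdot\na F=\lam F .
\end{equation}

\subsection{Weighted spaces}

Put $\delta=|\g|/2$ and fix $m>\g+5$. With $\omega_j=\jv^{2m-3+2j}$, define
\[
(g,h)_s=\sum_{|\mu|\le s}\int\pa^\mu g\,\pa^\mu h\,\omega_{|\mu|},\qquad
\|h\|_s^2=(h,h)_s,\qquad
|h|_s^2=\sum_{|\mu|\le s}\int|\pa^\mu h|^2\jv^{-\delta}\omega_{|\mu|}.
\]
Let $X_s$ be the completion of $C_c^\infty$ in $\|\cdot\|_s$, and let $X_\infty=\bigcap_sX_s$. The Sobolev inequality on the balls $B(v,\jv/2)$ gives $|\pa^\mu h|\les\jv^{-m-|\mu|}\|h\|_{|\mu|+2}$. Since $\dv(v\omega_j)\le2(m+j)\omega_j$ and $\pa^\mu(v\cdot\na h)=(v\cdot\na+|\mu|)\pa^\mu h$, we have
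\begin{equation}\label{transport}
(-\beta v\cdot\na h-\lam h,h)_s\le(\beta m-\lam)\|h\|_s^2 .
\end{equation}

\begin{lem}\label{coef}
For all multi-indices $\nu$ and all $s\ge0$,
\begin{gather}
|\pa^\nu A(g)|\les\jv^{2-\delta-|\nu|}\|g\|_{|\nu|},\qquad
|\pa^\nu c(g)|\les\jv^{-\delta-|\nu|}\max_{|\mu|\le|\nu|}\|\jv^{m+|\mu|}\pa^\mu g\|_{L^\infty},\label{pt}\\
\|\jv^\delta A(g):\na^2h\|_s\les\|g\|_s\|h\|_{s+2},\qquad
\|\jv^\delta c(g)h\|_s\les\|g\|_2\|h\|_s+\|g\|_s\|h\|_2 .\label{prod}
\end{gather}
For $s=0$, either term on the right of the last inequality suffices. In \eqref{prod}, $m$ may be increased on the left and in the norms of $h$ without changing the norms of $g$.
\end{lem}

\begin{proof}
Fix $v_0$, and let $\rho=\langle v_0\rangle$ and $B=B(v_0,\rho/8)$. Let $\chi$ be a cutoff at scale $\rho$, equal to $1$ on $B(v_0,\rho/4)$ and supported in $B(v_0,\rho/2)$. For $v\in B$ and $w\in\operatorname{supp}(1-\chi)$, we have $|v-w|\asymp\rho+|w|$. Since $m>\g+5$, the Cauchy--Schwarz inequality gives on $B$
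\[
\begin{aligned}
|\pa^\nu A((1-\chi)g)|+\rho^2|\pa^\nu c((1-\chi)g)|
&\les\rho^{-|\nu|}\int(\rho+|w|)^{\g+2}|g(w)|\,dw\\
&\les\rho^{-|\nu|}\big(1+\rho^{\g+2}\log(2\rho)\big)\|g\|_0\les\rho^{2-\delta-|\nu|}\|g\|_0 .
\end{aligned}
\]
The same bound holds with $\|\jv^mg\|_{L^\infty}$ in place of $\|g\|_0$. For the near part, we use $a\in L^2_{loc}$ and Young's inequality:
\[
|\pa^\nu A(\chi g)|\les\rho^{\g+7/2}\|\pa^\nu(\chi g)\|_{L^2}\les\rho^{\g+5-m-|\nu|}\|g\|_{|\nu|},\qquad
\|\pa^\nu c(\chi g)\|_{L^p(B)}\les\rho^{\g+3}\|\pa^\nu(\chi g)\|_{L^p}.
\]
Since $\g+3-m<-2<-\delta$, this proves \eqref{pt}, and the first bound in \eqref{prod} follows from the Leibniz rule. It also shows that, after rescaling $B$ to a unit ball, the $H^s$ norm of $c(g)$ is $\les\rho^{-\delta}\|g\|_s$. Apply the product inequality in $H^s\cap L^\infty$ on this ball, and sum the squares over a cover with bounded overlap.
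\end{proof}

\begin{lem}\label{energy}
Let $B(v)\ge0$ be a symmetric matrix with $|\pa^\nu B|\le b_{|\nu|}\jv^{2-\delta-|\nu|}$, where $b_0\le b_1\le\cdots$. Set $\cD_s(h)=\sum_{|\mu|\le s}\int B\na\pa^\mu h\cdot\na\pa^\mu h\,\omega_{|\mu|}$. Then, for $h\in X_\infty$,
\[
(B:\na^2h,h)_s\le-\tfrac12\cD_s(h)+Cb_2|h|_s^2+C\sum_{3\le j\le s}b_j|h|_{s+2-j}|h|_s .
\]
\end{lem}

\begin{proof}
Expand $\pa^\mu(B:\na^2h)$. The terms with no derivative on $B$ give $-\cD_s(h)$, plus the integrals $\frac12\int\pa_{ij}(B_{ij}\omega_{|\mu|})|\pa^\mu h|^2\les b_2|h|_s^2$. The terms with $j\geq2$ derivatives on $B$ are $\les b_j|h|_{s+2-j}|h|_s$.

For the terms with one derivative on $B$, we use Oleinik's inequality \cite[Lemma 3.2.3]{SV} in the form
\begin{equation}\label{ole}
|\pa_lB:U|^2\les b_2\jv^{-\delta}\tr(UBU)\qquad\text{for symmetric }U .
\end{equation}
To prove it, let $e$ be a unit vector and $q=e\cdot Be\ge0$. Taylor's formula on $B(v,\jv/2)$ gives $|\na q|^2\les b_2\jv^{-\delta}q$. Taking for $e$ the eigenvectors of $U$ yields \eqref{ole}. For $U=\na^2\pa^{\mu-e_l}h$, we have $\int\tr(UBU)\,\omega_{|\mu|}\le\cD_s(h)$. Hence these terms are at most $\frac12\cD_s(h)+Cb_2|h|_s^2$.
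\end{proof}

The next proposition is proved in the Appendix. For local well-posedness of the Landau equation in other spaces, see \cite{HST}.

\begin{prop}\label{lwp}
For $0\le g_0\in X_\infty$, equation \eqref{dyn} has a unique maximal nonnegative solution $g\in C^1([0,T);X_\infty)$. If $T<\infty$, then $\int_0^T\|g\|_2\,d\tau=\infty$. On each compact subinterval of $[0,T)$, the solution depends continuously on $g_0$ in $X_\infty$. Orthogonal symmetries and the Schwartz class are preserved.
\end{prop}

\subsection{Ellipticity and radial functions}

If $0\le f\le K$ and $\int_{B_\rho}f\ge M_1>0$, then
\begin{equation}\label{ell}
A(f)\ge\theta\jv^\g\,\Id,\qquad\theta=\theta(K,\rho,M_1)>0 .
\end{equation}
Indeed, $8\pi\,e\cdot a(v-w)e=|v-w|^\g\operatorname{dist}(w,v+\R e)^2$ for a unit vector $e$, and a thin cylinder contains at most $M_1/2$ of the mass in $B_\rho$.

Write $r=|v|$. For radial $f$, the matrix $A(f)$ has a radial eigenvalue $A_1(r)$ and a double tangential eigenvalue $A_2(r)$. For radial $h$,
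\[
A(f):\na^2h=A_1h''+\frac{2A_2}{r}h' .
\]
If $f\ge0$ is radially nonincreasing, so is $c(f)$, by the layer cake formula. If in addition $f\neq0$ has finite mass $M$ and energy $E$, then, with $c=c(f)$,
\begin{equation}\label{cheb}
\cC(f):=\frac{\int cf}{M}-\frac{\int cf|v|^2}{E}
=\frac1{2ME}\iint\big(c(v)-c(w)\big)\big(|w|^2-|v|^2\big)f(v)f(w)\ge0 .
\end{equation}
The inequality is strict if $f$ is also continuous on $\R^3$. For $\g=-3$, this is because $c=f$ is not constant on $\{f>0\}$. For $\g>-3$, it is because $c$ has a strict maximum at the origin.

\section{Construction of the self-similar profile}\label{s3}

\subsection{A linear radial equation}

Let $A$ be a $C^1$, rotation equivariant, positive definite matrix on $\overline{B_L}$. Let $V\ge0$ be continuous and radially nonincreasing, and let $\beta\ge0$. For a radial solution of
\begin{equation}\label{lin}
A:\na^2F-\beta v\cdot\na F+VF=\lam F,
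\end{equation}
the function $u=-F'$ satisfies
\begin{equation}\label{ode}
(pu)'=\frac{p(V-\lam)F}{A_1},\qquad p(r)=\exp\int_1^r\Big(\frac{2A_2}{sA_1}-\frac{\beta s}{A_1}\Big)ds .
\end{equation}
Since $A_2/A_1=1+O(r)$, the quotient $p/r^2$ has a positive limit at $0$. Thus a $C^1$ radial solution has $pu\to0$ as $r\to0$, and is of class $C^2$.

\begin{lem}\label{local}
Let $L\ge3$, $\Id\le A\le\Lambda\Id$ on $B_L$, and $V(0)\le\Lambda$. Let $F$ be a positive, radially nonincreasing solution of \eqref{lin} in $B_L$ with $F(0)=1$. There are constants $C$ and $\beta_*$, depending only on $\Lambda$, such that:
\begin{enumerate}
\item[(a)] $-CL^{-2}\le\lam\le V(0)$, and $u(r)\le(V(0)-\lam)\,r\,e^{\beta r^2/2}$;
\item[(b)] $F(1)>\frac12$ if $\beta\ge\beta_*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lam>V(0)$, then \eqref{ode} gives $u<0$, which is excluded. Since $p(s)/p(r)\le e^{\beta r^2/2}$ for $s\le r$, integrating \eqref{ode} from $0$ gives the bound on $u$.

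Let $\varphi=(L^2/4-r^2)^2$ on $B_{L/2}$. Then $-v\cdot\na\varphi\ge0$ and
\[
A:\na^2\varphi\ge8r^2-12\Lambda(L^2/4-r^2)\ge-CL^{-2}\varphi .
\]
Evaluating \eqref{lin} at a minimum point of $F/\varphi$ gives $\lam\ge-CL^{-2}$. This proves (a).

For (b), let $\beta\ge4\Lambda^2$ and $r_0=2\Lambda\beta^{-1/2}$. By (a), $u\le Cr$ on $[0,r_0]$. For $r_0\le r\le s$,
\[
\frac{p(s)}{p(r)}\le\exp\Big(\frac{2\Lambda(s-r)}r-\frac{\beta r(s-r)}\Lambda\Big)\le\exp\Big(-\frac{\beta r(s-r)}{2\Lambda}\Big).
\]
Choose $r_1\in(2,3)$ with $u(r_1)\le1$. Integrating \eqref{ode} from $r$ to $r_1$ gives $u(r)\le C/(\beta r)$ on $[r_0,1]$. Hence $1-F(1)\le C(1+\log\beta)/\beta$.
\end{proof}

Dividing \eqref{lin} by a constant, we can apply the lemma with any ellipticity bounds.

\subsection{The profile equation in a ball}

Functions on $\overline{B_R}$ are extended by zero.

\begin{prop}\label{ball}
For each $R\ge3$, there are $\beta>0$, $\lam\in\R$ and a radially nonincreasing $F\in C^2(\overline{B_R})$ that is positive in $B_R$, solves \eqref{prof} there, and satisfies
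\begin{equation}\label{norm}
F(0)=1,\qquad F(1)=\tfrac12,\qquad F(R)=0,\qquad 2\beta\ge\e\,\cC(F).
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\frac12(1-r)_+$. Let $\mathcal K$ be the closed convex set of radially nonincreasing $G\in C(\overline{B_R})$ with $\psi\le G\le1$. For $G\in\mathcal K$, the matrix $A(G)$ is $C^1$ and $c(G)$ is continuous on $\overline{B_R}$. Both are bounded uniformly in $G$, and $A(G)\ge A(\psi)$ is uniformly elliptic.

Given $G\in\mathcal K$ and $\beta\ge0$, consider \eqref{lin} with $A=A(G)$, $V=\al c(G)$ and Dirichlet conditions. It has a unique eigenpair $(\lam,F)$ with $F>0$ in $B_R$ and $F(0)=1$ (see \cite{BNV}), and $F$ is radial by uniqueness. As $V-\lam$ is nonincreasing, \eqref{ode} shows that $pu$ is first nondecreasing and then nonincreasing. It vanishes at $0$ and is nonnegative at $R$. Hence $u\ge0$, and $F$ is nonincreasing.

By Lemma \ref{local}(b), there is $\bar\beta$ such that $F(1)>\frac12$ whenever $G\in\mathcal K$ and $\beta=\bar\beta$. Let $\Pi$ be the nearest point projection of $\R$ onto $[0,\bar\beta]$, and consider
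\[
(G,\beta)\longmapsto\big(\max(F,\psi),\ \Pi(\beta+\tfrac12-F(1))\big).
\]
This maps $\mathcal K\times[0,\bar\beta]$ into itself. By Lemma \ref{local}(a), with $L=R$, the eigenvalues are bounded and the eigenfunctions are uniformly Lipschitz. So the map is compact, and it is continuous by uniqueness of the eigenpair. Schauder's theorem gives a fixed point $(G,\beta)$.

If $F(1)<\frac12$, then $\beta=\bar\beta$, contrary to the choice of $\bar\beta$. So $F(1)\ge\frac12$, hence $F\ge\psi$ and $G=F$. Thus $F$ solves \eqref{prof} in $B_R$. Moreover, $F(1)>\frac12$ would force $\beta=0$. It remains to prove that $2\beta\ge\e\,\cC(F)$, since $\cC(F)>0$.

In $B_R$ we have $Q(F,F)=\dv J$, where
\[
J(v)=\int a(v-w)\big(F(w)\na F(v)-F(v)\na F(w)\big)\,dw .
\]
Since $a(z)z=0$, symmetrization gives $\int J\cdot v=0$. Put $\Phi=-4\pi R^2A_1(R)F'(R)\ge0$, and let $M$ and $E$ be the mass and energy of $F$. Integrating \eqref{prof} over $B_R$ against $1$ and $|v|^2$ yields
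\[
(\lam-3\beta)M=\e\int c(F)F-\Phi,\qquad(\lam-5\beta)E=\e\int c(F)F|v|^2-R^2\Phi .
\]
Therefore $2\beta=\e\,\cC(F)+\Phi\,(R^2/E-1/M)\ge\e\,\cC(F)$, because $E\le R^2M$.
\end{proof}

\subsection{Estimates independent of the radius}

Let $(F,\beta,\lam)$ be given by Proposition \ref{ball}, with $R$ large. The constants below depend only on $\al$ and $\g$, unless indicated otherwise.

\medskip\noindent\textbf{Step 1: the coefficients.}
We claim that $I=\int F|v|^{\g+2}$ is bounded. Let $L\ge3$ and $|v|\le L$, and split the convolutions at $|w|=2L$. For $s\ge2L$, we have $\int_{|w|=s}a(v-w)\,dS\asymp s^{\g+4}\Id$. Since $F\le1$, it follows that
\[
c_0(I-C_0L^{\g+5})\Id\le A(F)\le C_0(I+L^{\g+5})\Id,\qquad c(F)\le C_0(L^{\g+3}+L^{-2}I),
\]
with $c_0$ and $C_0$ independent of $L$.

Suppose that $I\to\infty$ along a sequence of radii. These radii tend to infinity, since $I\les R^{\g+5}$. Fix $L$ and divide the equation by $c_0I/2$. Far enough along the sequence, Lemma \ref{local} applies with $\Lambda$ independent of $L$ and with $V(0)\les L^{-2}$. As $F(1)=\frac12$, part (b) bounds the new drift coefficient by $\beta_*$. Part (a) then gives $\frac12=\int_0^1u\les L^{-2}$, which is false for large $L$. This proves the claim.

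Monotonicity and $I\les1$ imply $F\les\jv^{-\g-5}$ and $\int_{B_\rho}F\les\rho^{(-\g-2)_+}$ for $\rho\geq1$. Splitting the convolutions at $|v-w|=\jv/2$, we obtain
\begin{equation}\label{cb}
|A(F)|\les\jv^{(\g+2)_+}\le\jv^{2-\delta},\qquad c(F)\les\jv^{-\delta}.
\end{equation}
By \eqref{ell} and Lemma \ref{local}, $\beta+|\lam|\les1$. Thus, on each fixed ball, the functions $F$ are bounded in $C^2$ by \eqref{ode}, and bounded below by Harnack's inequality.

\medskip\noindent\textbf{Step 2: a lower bound for $\lam$.}
Let $0\le\varphi\le1$ be a cutoff equal to $1$ on $B_\rho$ and supported in $B_{2\rho}\subset B_R$, with $|\na^2\varphi|\les\rho^{-2}$. With $b=\dv a$, which is odd and satisfies $|b(z)|\les|z|^{\g+1}$,
\[
\int Q(F,F)\varphi=\iint F(v)F(w)\Big(a(v-w):\na^2\varphi(v)+b(v-w)\cdot\big(\na\varphi(v)-\na\varphi(w)\big)\Big).
\]
The integrand vanishes unless $v$ or $w$ lies in $B_{2\rho}$. By Step 1,
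\[
\Big|\int Q(F,F)\varphi\Big|\les\rho^{-2}\int_{B_{2\rho}}F\tr A(F)\les\rho^{|\g+2|-2}.
\]
Now test \eqref{prof} with $\varphi$. Using $-\beta v\cdot\na F\ge0$ and $F\ge\frac12$ on $B_1$, we get
\[
\lam\int F\varphi\ge c_1\e-C\rho^{|\g+2|-2},\qquad c_1>0.
\]
Since $|\g+2|<2$, we can fix $\rho$ large and conclude that $\lam\ge\lam_0>0$.

\medskip\noindent\textbf{Step 3: a lower bound for $\beta$.}
Let $\cA h=A(F):\na^2h-\beta v\cdot\na h+(\al c(F)-\lam)h$, so that $\cA F=0$. By \eqref{cb}, for $q>0$ and $r\ge1$,
\begin{equation}\label{bar}
\cA r^{-q}=\big(\beta q-\lam+O((1+q^2)r^{-\delta})\big)r^{-q}.
\end{equation}
The zeroth order coefficient of $\cA$ is negative for $r\ge r_0$, with $r_0$ independent of $R$. So the comparison principle holds in $\{r_0<r<R\}$.

Suppose that $\beta\to0$ along a sequence $R\to\infty$. For each $q$, the barrier $r^{-q}$ then gives $F\les_q\jv^{-q}$ far enough along the sequence. A subsequence converges locally uniformly to a continuous, nonincreasing, rapidly decaying function $F_\infty\neq0$. By dominated convergence, $\cC(F)\to\cC(F_\infty)>0$. This contradicts \eqref{norm}. Hence $\beta\ge\beta_0>0$.

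\medskip\noindent\textbf{Step 4: the tail.}
The ratio $k=\lam/\beta$ now stays in a compact subset of $(0,\infty)$. After increasing $r_0$, \eqref{bar} shows that, for $r\ge r_0$,
\[
\cA(r^{-k}-r^{-k-\delta/2})\le0,\qquad\cA(r^{-k}+r^{-k-\delta/2})\ge0,\qquad\cA r^{-k/2}\le0 .
\]
We compare $F$ from above with a multiple of the first function. From below, we use a small multiple of $r^{-k}+r^{-k-\delta/2}-2(Rr)^{-k/2}$, which is nonpositive at $r=R$. This gives
\begin{equation}\label{tail}
c_2\big(r^{-k}-2(Rr)^{-k/2}\big)\le F(r)\le Cr^{-k},\qquad r_0\le r\le R,\quad c_2>0 .
\end{equation}

\subsection{Proof of Theorem \ref{main}(i)}

Take a sequence $R\to\infty$ along which the parameters converge and the functions converge in $C^1_{loc}$. From now on, $F,\beta,\lam,k$ denote the limits. By \eqref{tail}, $F\asymp\jv^{-k}$. By Step 1 and Fatou's lemma, $\int F|v|^{\g+2}<\infty$. Hence $k>\g+5$.

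The upper bound in \eqref{tail} now allows us to pass to the limit in the coefficients, locally uniformly. Thus $F$ solves \eqref{prof} in $\R^3$. The coefficients $A(F)$ and $c(F)$ are locally at least as regular as $F$, so $F$ is smooth by elliptic regularity.

We prove the derivative bounds by induction. Put $D=r\pa_r$ and $u_j=D^jF$. With $a_1=A_1/r^2>0$ and $a_2=(2A_2-A_1)/r^2$, the equation reads
\[
a_1Du_1+(a_2-\beta)u_1=(\lam-\al c(F))F .
\]
Let $j\geq1$, and suppose that $|u_i|\les r^{-k}$ for $r\geq1$ and all $i<j$. By \eqref{pt}, with any $m\in(\g+5,k)$, the functions $D^la_1$, $D^la_2$ and $D^lc(F)$ are $O(r^{-\delta})$ for $l<j$. Applying $D^{j-1}$ to the equation, we find
\[
a_1Du_j=\big(\beta+O(r^{-\delta})\big)u_j+O(r^{-k}).
\]
So there is $K$ such that $Du_j>0$ wherever $r\ge K$ and $u_j>Kr^{-k}$. If these two inequalities held at one point, $u_j$ would increase from there on, and $u_{j-1}$ would be unbounded. The same argument applies to $-u_j$. Hence $|u_j|\les r^{-k}$.

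Finally, multiplying $F$, $\beta$ and $\lam$ by one positive constant preserves \eqref{prof}. Since $k>\g+3$, we may arrange that $\lam-(\g+3)\beta=1$. Then $k>\g+5$ is equivalent to $\beta<\frac12$, and (i) follows from \eqref{resc}. \qed

\section{Linear stability up to finitely many modes}\label{s4}

Fix $m\in(\g+5,k)$. Then $F\in X_\infty$ and $\kappa:=\frac12(\lam-\beta m)>0$. For $g=F+h$, equation \eqref{dyn} becomes $\pa_\tau h=\cL h+N(h,h)$, where
\begin{equation}\label{LN}
\cL h=-\beta v\cdot\na h-\lam h+N(F,h)+N(h,F),\qquad N(g,h)=A(g):\na^2h+\al c(g)h .
\end{equation}

\begin{lem}\label{diss}
Let $s\in\{2,4\}$. There are $\eta_0,\rho,C>0$ such that, if $\tilde h,h\in X_\infty$, $F+\tilde h\ge0$ and $\|\tilde h\|_s\le\eta_0$, then
\[
(\cL h+N(\tilde h,h),h)_s\le-\kappa\|h\|_s^2+C\|h\|_{L^2(B_\rho)}^2 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{energy} with $B=A(F+\tilde h)$. Use \eqref{transport} for the scaling terms, and \eqref{prod} for $c(F+\tilde h)h$ and $N(h,F)$. The left side is at most
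\[
-\tfrac12\cD_s(h)-2\kappa\|h\|_s^2+C\|h\|_s|h|_s\le-\tfrac12\cD_s(h)-\kappa\|h\|_s^2+C'\|h\|_{H^s(B_\rho)}^2,
\]
provided that $\rho$ is large. For small $\eta_0$ we have $F+\tilde h\ge F/2$ on $B_1$. Then \eqref{ell} gives $\cD_s(h)\gtrsim\|\na h\|_{H^s(B_\rho)}^2$. Interpolating between $H^{s+1}(B_\rho)$ and $L^2(B_\rho)$ completes the proof.
\end{proof}

Let $\Gamma$ be a closed subgroup of $O(3)$. In this section and the next, all functions are $\Gamma$-invariant. The linear theory in the Appendix solves $\pa_\tau h=\cL h$ in $X_\infty$. By Lemma \ref{diss} and density, the solution operators extend to a strongly continuous semigroup $S(\tau)$ on $X_2$.

\begin{prop}\label{split}
There are $0<\sigma_1<\sigma<\sigma_2<\kappa$, a finite rank projection $P$ on $X_2$ commuting with $S(\tau)$, and a Euclidean norm $|\cdot|$ on $PX_2$ such that
\[
\|S(\tau)(1-P)\|_{X_2\to X_2}\les e^{-\sigma_2\tau},\qquad y\cdot\cL y\ge-\sigma_1|y|^2\quad(y\in PX_2).
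\]
\end{prop}

\begin{proof}
Let $\mathcal Th$ be the restriction of $S(\tau)h$ to $(0,1)\times B_\rho$. Lemma \ref{diss} with $\tilde h=0$ gives
\[
\|S(1)h\|_2^2\le e^{-2\kappa}\|h\|_2^2+C\|\mathcal Th\|_{L^2}^2 .
\]
Since $\cL:X_2\to X_0$ is bounded, $\mathcal T$ is bounded from $X_2$ to $H^1((0,1)\times B_\rho)$. It is therefore compact into $L^2$, and has arbitrarily small norm on suitable closed subspaces of finite codimension. It follows that the essential norm of $S(1)$ is at most $e^{-\kappa}$.

We now use \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. For a semigroup with this property and any $\sigma<\kappa$, the spectrum of the generator in $\{\operatorname{Re}z\ge-\sigma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, the growth bound is less than $-\sigma$. Choose $\sigma\in(0,\kappa)$ so that no eigenvalue has real part $-\sigma$. Let $P$ be the spectral projection for $\{\operatorname{Re}z>-\sigma\}$, which is real. The norm $|\cdot|$ is obtained from a suitably scaled real Jordan basis.
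\end{proof}

\section{Nonlinear stability and finite time blowup}\label{s5}

The eigenfunctions need not have compact support. By density, however, there is a finite dimensional space $\cV\subset C_c^\infty$ of $\Gamma$-invariant functions such that $P:\cV\to PX_2$ is bijective.

\begin{thm}\label{stab}
Let $\eta>0$ be sufficiently small. Let $h_*\in X_\infty$ be $\Gamma$-invariant, with $F+h_*\ge0$ and $\|h_*\|_4\le\eta^2$. Then there is $\xi\in\cV$, with $\|\xi\|_4\les\eta^{3/2}$, such that $g_0=F+h_*+\xi$ is nonnegative, the solution of \eqref{dyn} with data $g_0$ is global, and
\begin{equation}\label{decay}
\|g(\tau)-F\|_4\le\eta e^{-\sigma\tau}\qquad\text{for all }\tau\ge0 .
\end{equation}
\end{thm}

\begin{proof}
For $y$ in the ball $\mathbb B=\{y\in PX_2:|y|\le\eta^{3/2}\}$, let $\xi\in\cV$ solve $P(h_*+\xi)=y$. Then $\|h_*+\xi\|_4\les\eta^{3/2}$. The functions in $\cV$ are supported in a fixed ball, where $F$ is bounded below. So $g_0\ge0$ for small $\eta$. Let $g=F+h$ be the solution. Let $\tau_*(y)$ be the supremum of the times up to which it exists and satisfies
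\begin{equation}\label{trap}
|Ph(\tau)|\le\eta^{3/2}e^{-\sigma\tau}.
\end{equation}

\medskip\noindent\textbf{Bootstrap.}
Suppose that \eqref{decay} and \eqref{trap} hold on an interval starting at $0$. By \eqref{prod}, $\|N(h,h)\|_2\les\eta^2e^{-2\sigma\tau}$. Duhamel's formula and Proposition \ref{split} give $\|(1-P)h\|_2\les\eta^{3/2}e^{-\sigma\tau}$. Together with \eqref{trap}, this gives the same bound for $\|h\|_2$. Lemma \ref{diss}, with $s=4$ and $\tilde h=h$, then yields
\[
\frac d{d\tau}\|h\|_4^2\le-2\kappa\|h\|_4^2+C\eta^3e^{-2\sigma\tau}.
\]
Since $\sigma<\kappa$, we obtain $\|h\|_4\les\eta^{3/2}e^{-\sigma\tau}$, which improves \eqref{decay}. Thus \eqref{decay} holds up to $\tau_*(y)$. If $\tau_*(y)<\infty$, the solution continues past this time by Proposition \ref{lwp}, and equality holds in \eqref{trap} at $\tau_*(y)$.

\medskip\noindent\textbf{Choice of the unstable modes.}
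At any time $\tau\le\tau_*(y)$ at which equality holds in \eqref{trap},
\[
\frac12\frac d{d\tau}\big(e^{2\sigma\tau}|Ph|^2\big)\ge(\sigma-\sigma_1)\eta^3-C\eta^{7/2}>0 .
\]
Suppose that $\tau_*$ is finite on all of $\mathbb B$. This transversality and continuous dependence on the data make $\tau_*$ continuous, with $\tau_*=0$ on $\pa\mathbb B$. Then $y\mapsto e^{\sigma\tau_*}Ph(\tau_*)$ is a retraction of $\mathbb B$ onto $\pa\mathbb B$, contrary to Brouwer's theorem. Hence $\tau_*(y)=\infty$ for some $y$. If $P=0$, the bootstrap alone gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $0\le\chi\le1$ be a radial cutoff equal to $1$ near $0$. Since $m<k$, the function $(\chi(\cdot/\rho)-1)F$ tends to $0$ in $X_4$ as $\rho\to\infty$. Apply Theorem \ref{stab} to
\[
h_*=(\chi(\cdot/\rho)-1)F+\zeta,
\]
with $\rho$ large and $\zeta\ge0$ small.

For radial data, take $\Gamma=O(3)$ and $\zeta=0$. For non-radial data, let $\Gamma$ be generated by the coordinate reflections. Take a $\Gamma$-invariant, non-radial $\zeta\in C_c^\infty$ supported outside a centered ball containing the supports of all functions in $\cV$. Then $g_0\in C_c^\infty$, and $g_0$ is non-radial for every choice of $\xi$. Adding a small positive multiple of $e^{-|v|^2}$ to $\zeta$ gives the positive data.

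Define $f$ by \eqref{resc}. Then \eqref{conv} follows from \eqref{decay} and the Sobolev inequality. Moreover,
\[
A(f)(t,0)=(1-t)^{2\beta-1}A(g)(\tau,0),\qquad\int f|v|^j=(1-t)^{-\beta(k-3-j)}\int g|v|^j .
\]
The remaining assertions follow from \eqref{conv} and Fatou's lemma. For $j=k-3$, we use that $\int F|v|^j=\infty$.
\end{proof}

\section{Blowup of radially nonincreasing solutions}\label{s6}

We now prove Theorem \ref{all}. By Proposition \ref{lwp}, $f(t)$ is a radial Schwartz function for $t<T$. Write $c=c(f)$, and let $M(t)$ and $E(t)$ be the mass and energy. The conservation laws of $Q$ give
\begin{equation}\label{ME}
M'=\e\int cf,\qquad E'=\e\int cf|v|^2 .
\end{equation}
We write $D^-W(t)=\limsup_{h\downarrow0}(W(t)-W(t-h))/h$. Recall that a continuous function $W$ with $W(0)\le0$ stays nonpositive if $D^-W\le CW$ whenever $W>0$.

\subsection{Monotone data}

We first show that monotonicity is preserved; for the Coulomb Landau equation, compare \cite{GG}. The function $z=\pa_rf$ vanishes at $r=0$ and satisfies
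\[
\pa_tz=A_1z''+\Big(A_1'+\frac{2A_2}r\Big)z'+\Big(\frac{2A_2'}r-\frac{2A_2}{r^2}+\al c\Big)z+\al f\pa_rc .
\]
Let $W(t)=\max_r\langle r\rangle^4z_+$. Write $f=f_1-f_2$, where $f_1=\int_r^\infty z_-$ and $f_2=\int_r^\infty z_+$. Since $c(f_1)$ is nonincreasing,
\[
\pa_rc\le|\na c(f_2)|\le c(z_+)\les W .
\]
At a positive maximum of $\langle r\rangle^4z$, we have $|z'|\les r\langle r\rangle^{-2}z$ and $z''\le C\langle r\rangle^{-2}z$. On compact time intervals, \eqref{pt} bounds $A_i/\langle r\rangle^2$, $A_1'/\langle r\rangle$ and $c$. It also bounds $A_2'/r$, because $A_2(r)=a_{22}(f)(re_1)$ is even in $r$. Hence $D^-W\le CW$, and $W\equiv0$.

Let $\Theta=E/M$. By \eqref{ME} and \eqref{cheb},
\[
\Theta'=-\e\,\Theta\,\cC(f)\le0 .
\]
At least half of the mass therefore lies in the fixed ball of radius $\sqrt{2\Theta(0)}$. This gives $\int cf\gtrsim_\g M^2\Theta(0)^{\g/2}$, directly for $\g>-3$ and by the Cauchy--Schwarz inequality for $\g=-3$. Thus
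\[
M'\ge C_\g^{-1}\e\,\Theta(0)^{\g/2}M^2,
\]
which proves the bound in (i).

\subsection{Non-monotone data for the Coulomb potential}

In case (ii), let $y_0=\min_{|v|\le\rho}f_0$ and $t_0=1/(\al y_0)$. The function $y(t)=y_0/(1-t/t_0)$ solves $y'=\al y^2$. For $t<\min(T,t_0)$, set
\[
W(t)=\sup_{0\le r\le r'}\big[\min(f(t,r'),y(t))-f(t,r)\big].
\]
By hypothesis, $W(0)\le0$. If $W(t)>0$, the supremum is attained at some $r<r'$, and we may take $r'$ to maximize $f(t,\cdot)$ on $[r,\infty)$. Then $f(t,\cdot)$, as a function on $\R^3$, has a local minimum at radius $r$ and a local maximum at radius $r'$. So $\pa_tf(r)\ge\al f(r)^2$ and $\pa_tf(r')\le\al f(r')^2$. Consequently,
\[
D^-W\le\al\big(\min(f(r'),y)^2-f(r)^2\big)\le CW,
\]
and $W\le0$. If $T>t_0$, letting $t\to t_0$ shows that $f(t_0)$ is nonincreasing. Part (i) then gives $T<\infty$.

\subsection{Blowup of the maximum}

Suppose that $f$ is bounded on $[0,T)$. Then $M$ and $E$ are bounded. In case (i), this is because half of the mass lies in a fixed ball and $E\le\Theta(0)M$. In case (ii), it follows from \eqref{ME}. Since $M\ge M_0$, \eqref{ell} applies. Uniformly on $[0,T)$,
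\[
\theta\jv^{-3}\Id\le A(f)\le C\jv^2\Id,\qquad|\na A(f)|\les\jv,\qquad c\les1 .
\]
For every $p\geq0$, integration by parts and $\pa_{ij}a_{ij}(f)=-c$ give
\begin{gather*}
\frac d{dt}\int f^2\jv^p\les\int f^2\jv^p,\\
\frac d{dt}\int|\na f|^2\jv^p+\theta\int|\na^2f|^2\jv^{p-3}\les\int(|\na f|^2+f^2)\jv^{p+5}.
\end{gather*}
In the second estimate, the derivative in $\pa_l(cf)$ is moved onto $\jv^p\pa_lf$. Also, for every $\eta>0$,
\[
\int|\na f|^2\jv^{p+5}\le\eta\int|\na^2f|^2\jv^{p-3}+C_\eta\int f^2\jv^{p+13}.
\]
Taking $p$ large, we obtain $\int_0^T\|f\|_2^2\,dt<\infty$. This contradicts Proposition \ref{lwp} and completes the proof of Theorem \ref{all}. \qed

\appendix

\section{Local well-posedness}

\subsection{The linear problem}

Consider
\[
\pa_\tau h=B(\tau):\na^2h-\beta v\cdot\na h-\lam h+K(\tau)h .
\]
We assume that $B$ satisfies the hypotheses of Lemma \ref{energy}, that $K$ is bounded on every $X_s$, and that both are continuous in $\tau$ in the corresponding norms.

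Add $\eta\jv^2\Delta h$ to the right side. The proof of Lemma \ref{energy} also works with $\delta=0$. Hence the regularized operator defines a bounded form on $X_{s+1}$ that satisfies G\r{a}rding's inequality relative to $X_s$. Lions' theorem solves the regularized problem for every $s$. By Lemma \ref{energy} and \eqref{transport}, the $X_s$ bounds are uniform in $\eta\le1$. Letting $\eta\to0$ gives a solution in $C^1_\tau X_\infty$ for data in $X_\infty$, and it is unique by the estimate with $s=0$. If $K$ is multiplication by a bounded function, testing with $h_-\omega_0$ shows that nonnegativity is preserved.

\subsection{Proof of Proposition \ref{lwp}}

Let $g^0=g_0$. Let $g^{n+1}\ge0$ solve the linear problem with $B=A(g^n)$, $K=\al c(g^n)$ and data $g_0$. Lemmas \ref{coef} and \ref{energy} give
\begin{align}
\frac d{d\tau}\|g^{n+1}\|_2^2&\les(1+\|g^n\|_2)\|g^{n+1}\|_2^2,\label{a1}\\
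\frac d{d\tau}\|g^{n+1}\|_s^2&\les\big(1+\|g^n\|_{s-1}+\|g^{n+1}\|_{s-1}\big)\big(\|g^n\|_s^2+\|g^{n+1}\|_s^2\big),\qquad s\ge3 .\label{a2}
\end{align}
So the iterates are bounded in every $X_s$, on a time interval that depends only on $\|g_0\|_2$.

With $N$ as in \eqref{LN}, we have $\|N(h,g)\|_0\les\|h\|_0\|g\|_2$ by \eqref{prod}. The differences $d_n=\|g^{n+1}-g^n\|_0^2$ therefore satisfy $d_n'\les d_n+d_{n-1}$ and $d_n(0)=0$. Hence the iterates converge in $X_0$, and in every $X_s$ by interpolation, to a solution.

The same estimate for the difference of two solutions gives uniqueness, and with it the preservation of symmetries. Combined with \eqref{a2} and interpolation, it gives continuous dependence. Estimate \eqref{a1}, applied to the solution itself, gives the continuation criterion. Finally, by the last statement of Lemma \ref{coef}, the norms with a larger value of $m$ satisfy linear differential inequalities whose coefficients involve only the original norms. Thus Schwartz data remain Schwartz on the whole interval of existence. \qed

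\end{document}
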